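\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\Ssq}{\langle({\bf S}_{\rm tot})^2\rangle_\mu}

\title{First-Order Transition to Ferromagnetism\\ in Flat-Band Hubbard Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How ferromagnetism sets in as a flat band is filled has been known, on lattices of dimension two or more, only from simulations. Mielke and Tasaki proved that their Hubbard models are paramagnetic at very negative chemical potential $\mu$ and ferromagnetic at very large $\mu$. Here we close the gap between these regions, in every dimension $d\ge2$, for two families of models. One is the $SU(N)$ model on the decorated hypercubic lattice with $N$ large. The other consists of spin-$1/2$ models of the Mielke--Tasaki class with a large unit cell. We prove that there is a single threshold $\mu_{\rm c}$. Below it the squared total spin per site is bounded uniformly in $\mu$, and above it the magnetization is nearly saturated. Both the magnetization and the electron density jump at $\mu_{\rm c}$. For the spin-$1/2$ model on the decorated hypercubic lattice we do not settle the order of the transition, but we prove that paramagnetism persists strictly beyond the critical fugacity of independent site percolation.
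\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Ferromagnetism in a partly filled flat band}

Hubbard models whose lowest single-electron band is flat are among the few systems in which ferromagnetism can be derived from a spin-independent repulsion. Mielke \cite{Mielke} and Tasaki \cite{Tasaki92} found models whose ground states are fully polarized when the number of electrons equals the number $N_{\rm d}$ of states in the flat band. This result has since been extended to nearly flat bands \cite{Tasaki03} and to fermions with $N$ spin components \cite{LNZ,TK}.

With fewer electrons the ground states are highly degenerate. The electrons form clusters, each of which is polarized and can be rotated freely. Mielke \cite{Mielke} saw that this leads to a percolation problem. Mielke and Tasaki \cite{MT} showed that in their models a cluster of $k$ electrons has weight $(k+1)e^{\mu k}$. Their main theorem states that for $d\ge2$ the grand canonical average over the ground states is paramagnetic if $-\mu$ is large and ferromagnetic if $\mu$ is large. It gives no information at intermediate $\mu$. In particular it does not say whether there is one transition or several.

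The evidence about the intermediate region points to a single discontinuous transition. Maksymenko, Honecker, Moessner, Richter and Derzhko \cite{MHMRD}, who named the problem Pauli-correlated percolation, solved it in one dimension and observed a density jump in simulations in two dimensions. Maksymenko, Moessner and Shtengel \cite{MMS} found a discontinuous transition on random regular graphs by the cavity method. Liu, Nie and Zhang \cite{LNZ} extended the representation to $SU(N)$ and observed the jump numerically for $d=2$ and $N=3,4,10$. They conjectured that the transition density tends to one electron per flat-band state as $N\to\infty$. See \cite{JN} for recent work on the kagome lattice. To our knowledge, neither uniqueness nor discontinuity of the transition has been proved for any of these models in finite dimension $d\ge2$.

\subsection{Purpose of the present paper}

We prove both properties for two families of models, in all dimensions $d\ge2$. We also obtain the conjecture of \cite{LNZ} in the grand canonical ensemble, with the sharp rate $N^{-1/d}$.

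First-order transitions are usually proved either by chessboard estimates, as for Potts and Widom--Rowlinson models with many colors \cite{KS,CKS,GZ}, or by Pirogov--Sinai theory \cite{Zah}. Neither applies directly here. The cluster weights are nonlocal, and no reflection positivity is known for them. For large $N$ the paramagnet near the transition should look like a foam, with cells of about $N$ electrons separated by thin empty walls. The optimal foam is unknown, so there is no reference configuration to expand around.

We therefore avoid describing the paramagnet. Given a restricted ensemble on an arbitrary region, we cover the lattice by independent, randomly stacked copies of it and use the result as a trial state. This bounds the restricted partition function in terms of the exact free energy, with a correction of surface order. For a foam the correction has a favorable sign: the walls of an upper copy cut the cells below it at no cost, and the spin entropy of a cell is a concave function of its size.

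The random stacking is Matheron's dead leaves model (see \cite{BGR}), and its entropy is controlled by Shearer's inequality \cite{CGFS}. The induction in Section~5 is in the spirit of \cite{Zah}, and deducing a jump from a forbidden interval of densities is a classical idea (see \cite{KS}). What we add is the use of the stacking to produce a surface tension, and the estimates this requires.

Section~2 states the results. Section~3 sets up the percolation problem, Section~4 proves the surface tension bound, and Section~5 converts it into contour bounds. The theorems are proved in Section~6.

\section{Main results and physical consequences}
\subsection{Definition}

Let $d\ge2$, and let $T=(\mathbb Z/L\mathbb Z)^d$ with nearest neighbor bonds. For $n\ge0$ we form a graph $V$ by adding $n$ \emph{extra sites} for each bond of $T$ and joining each of them to both ends of that bond. The bonds of $T$ are kept. Thus $V=T$ if $n=0$. The lattice $\Lambda$ consists of $V$ and a site $m(u,v)$ in the middle of each bond $\{u,v\}$ of $V$.

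Let $c_{x\sigma}$, with $x\in\Lambda$ and $\sigma=1,\dots,N$, be fermion operators, and let $n_{x\sigma}=c^\dagger_{x\sigma}c_{x\sigma}$. For arbitrary $t,\lambda,U>0$, the Hamiltonian is
\begin{equation}
H=t\sum_{\sigma}\sum_{\{u,v\}}(c_{u\sigma}+c_{v\sigma}+\lambda c_{m(u,v)\sigma})^\dagger(c_{u\sigma}+c_{v\sigma}+\lambda c_{m(u,v)\sigma})
+U\sum_{x\in\Lambda}\sum_{\sigma<\sigma'}n_{x\sigma}n_{x\sigma'} .
\end{equation}
For $N=2$ these models belong to the class defined in \cite[Section 2.1]{MT}, whose main example is $n=0$. The flat band has energy zero and contains $N_{\rm d}=|V|=(1+nd)L^d$ states.

Let $P_0$ be the projection onto $\ker H$ and $\hat N_{\rm e}$ the electron number. Following \cite{MT}, we study
\begin{equation}
\langle O\rangle_\mu=\frac{{\rm Tr}[O\,e^{\mu\hat N_{\rm e}}P_0]}{{\rm Tr}[e^{\mu\hat N_{\rm e}}P_0]},
\qquad
h_L(\mu)=\frac{N_{\rm d}-\langle\hat N_{\rm e}\rangle_\mu}{L^d}.
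\end{equation}
The quantity $h_L$ is the number of holes per unit cell. We write $({\bf S}_{\rm tot})^2$ for the quadratic Casimir operator of the global $SU(N)$ symmetry. It is normalized to take the value
\begin{equation}
\cS(k)=\frac{(N-1)\,k\,(k+N)}{2N}
\end{equation}
on $k$ fully polarized electrons. For $N=2$ this is $\frac k2(\frac k2+1)$.

\subsection{The $SU(N)$ model on the decorated hypercubic lattice}

\begin{theorem}\label{thmI}
Let $d\ge2$ and $n=0$. There are positive constants $N_0,c_1,c_2$, depending only on $d$, with the following property. For each $N\ge N_0$ there are $\mu_{\rm c}\in[c_1N^{1/d},c_2N^{1/d}]$ and $\chi<\infty$ such that, for every $\mu<\mu_{\rm c}$,
\begin{equation}\label{para}
\limsup_{L\to\infty}\frac{\Ssq}{N_{\rm d}}\le\chi,
\qquad
\liminf_{L\to\infty}h_L(\mu)\ge c_1N^{-1/d},
\end{equation}
and, for every $\mu>\mu_{\rm c}$,
\begin{equation}\label{ferro}
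\liminf_{L\to\infty}\frac{\Ssq}{\cS(N_{\rm d})}\ge1-\frac1N,
\qquad
\limsup_{L\to\infty}h_L(\mu)\le\frac1N .
\end{equation}
Moreover $\limsup_L h_L(\mu)\le c_2N^{-1/d}$ for all $\mu$ in a neighborhood of $\mu_{\rm c}$.
\end{theorem}

The theorem determines the magnetic phase for every $\mu\ne\mu_{\rm c}$. The system passes directly from a paramagnet to a nearly saturated ferromagnet. Since $\chi$ does not depend on $\mu$, the spin fluctuations do not diverge as $\mu\uparrow\mu_{\rm c}$. The paramagnet survives down to a hole density of order $N^{-1/d}$, and the density jump is of the same order.

\subsection{Models with spin one half}

For ordinary electrons, a large unit cell can take the place of a large $N$.

\begin{theorem}\label{thmII}
Let $d\ge2$ and $N=2$. There are constants $n_0,c_3$, depending only on $d$, with the following property. For each $n\ge n_0$ there are $\mu_{\rm c}$ with $|\mu_{\rm c}-nd\log2|\le c_3$ and $\chi<\infty$ such that
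\begin{align}
\limsup_{L\to\infty}\frac{\Ssq}{N_{\rm d}}&\le\chi,
&\liminf_{L\to\infty}h_L(\mu)&\ge\frac12
&&\text{for every }\mu<\mu_{\rm c},\\
\liminf_{L\to\infty}\frac{\Ssq}{\cS(N_{\rm d})}&\ge1-\frac1n,
&\limsup_{L\to\infty}h_L(\mu)&\le\frac1n
&&\text{for every }\mu>\mu_{\rm c}.
\end{align}
\end{theorem}

The constants $N_0$ and $n_0$ given by the proofs are large, and we have not computed them. Uniqueness and order of the transition for $N=2$, $n=0$ remain open. For that model we can, however, enlarge the paramagnetic region of \cite{MT}. Let $p_{\rm c}$ be the critical probability of independent site percolation on $\mathbb Z^d$.

\begin{theorem}\label{thmIII}
Let $d\ge2$, $N=2$ and $n=0$. There are $\mu_*>\log[p_{\rm c}/(1-p_{\rm c})]$ and $\chi<\infty$ such that $\Ssq\le\chi N_{\rm d}$ for all $\mu\le\mu_*$ and all large $L$.
\end{theorem}

Thus spin degeneracy strictly raises the fugacity needed for percolation. The analogous effect on the density was seen numerically in \cite{MHMRD}.

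\section{Percolation representation}
\subsection{Characterization of ground states}

We write $\cC[B]$ for the set of connected components of a set $B$. The following lemma is due to \cite{MT} for $N=2$ and to \cite{LNZ} for general $N$. We recall the argument.

\begin{lemma}
As a representation of $SU(N)$, $\ker H$ is isomorphic to
$\bigoplus_{\hat A\subset V}\bigotimes_{C\in\cC[\hat A]}{\rm Sym}^{|C|}(\mathbb C^N)$. The summand labeled by $\hat A$ has $|\hat A|$ electrons.
\end{lemma}

\begin{proof}
Both terms of $H$ are nonnegative. The kernel of the first is the Fock space generated by the linearly independent operators $a^\dagger_{u\sigma}=c^\dagger_{u\sigma}-\lambda^{-1}\sum_{v\sim u}c^\dagger_{m(u,v)\sigma}$, $u\in V$. We have $\{c_{u\sigma},a^\dagger_{v\sigma'}\}=\delta_{uv}\delta_{\sigma\sigma'}$, and $c_{m(u,v)\sigma}$ acts on this space as $-\lambda^{-1}(c_{u\sigma}+c_{v\sigma})$. A state has zero interaction energy exactly when all $c_{x\sigma}c_{x\sigma'}$ annihilate it. For $x=u\in V$ this says that the orbital $u$ holds at most one electron. For $x=m(u,v)$ it then says that the state is symmetric in the spins at $u$ and $v$ whenever both orbitals are occupied.
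\end{proof}

Put $g_N(k)=\log\binom{k+N-1}{k}$. Let $\PP$ be the probability measure on subsets $\hat A\subset V$ with weight $\exp[\mu|\hat A|+\sum_{C\in\cC[\hat A]}g_N(|C|)]$. The generators of $SU(N)$ are traceless on each tensor factor, so
\begin{equation}\label{rep}
\langle\hat N_{\rm e}\rangle_\mu=\EE|\hat A|,
\qquad
\Ssq=\EE\sum_{C\in\cC[\hat A]}\cS(|C|).
\end{equation}

\subsection{Reduction to the hypercubic lattice}

We call the setting of Theorem~\ref{thmI} \emph{Model I} and put $M=N$. We call that of Theorem~\ref{thmII} \emph{Model II} and put $M=n$. Until Section~6.2, $M$ is large depending on $d$, and $L$ is large depending on $M$. Positive constants $c$, and the constants in $O(\cdot)$, depend only on $d$. Positive constants $c'$ may depend on everything except $L$. Both may change from line to line.

For $B\subset T$, let $B^{\rm c}=T\setminus B$. Let $\partial B$ be the set of bonds between $B$ and $B^{\rm c}$, and let the \emph{rim} $\Gamma(B)$ be the set of sites of $B$ with a neighbor in $B^{\rm c}$. Let $b(B)$ be the number of bonds with both ends in $B$, and $e(B)$ the number with at least one end in $B$. With $z=e^\mu$ and $p=z/(1+z)$, define
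\begin{align*}
&\text{Model I:}&&J=0,&&g(B)=g_N(|B|),\\
&\text{Model II:}&&J=n\log(1+p),&&g(B)=\log[1+|B|+np\,e(B)].
\end{align*}
In both cases $g$ is an increasing concave function of an increasing submodular set function. Hence $g$ is increasing and submodular. As $g(\emptyset)=0$, it is also subadditive.

For $A\subset R\subset T$ we call the sites of $R\setminus A$ \emph{vacant} and the components of $A$ \emph{clusters}. We write $C_x$ for the cluster of $x$, which is empty if $x$ is vacant. Set
\begin{equation}
I_R(A)=J\,b(R\setminus A)+\sum_{C\in\cC[A]}g(C),
\qquad
W_R(A)=e^{-\mu|R\setminus A|+I_R(A)} .
\end{equation}
Let $Z(R;\cA)$ be the sum of $W_R$ over a family $\cA$ of subsets of $R$, and $Z(R)$ the sum over all subsets. Finally let
\[
f=|T|^{-1}\log Z(T)\ge0 .
\]

Under $\PP$, the set $A=\hat A\cap T$ has law $W_T(A)/Z(T)$. For Model I this is immediate. For Model II, note that an extra site never joins two clusters, because its two neighbors are adjacent. Summing over the extra sites attached to a cluster $C$ gives $(1+z)^{ne(C)}e^{g(C)}$. A bond with two vacant ends gives $(1+2z)^n=(1+z)^ne^J$. So the total weight of $A$ is $z^{|T|}(1+z)^{nd|T|}W_T(A)$.

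A component of $\hat A$ is either a single extra site, or contains a cluster $C$ of $A$ and has at most $(1+2dn)|C|$ sites. Since $\cS(k)\le Nk^2$, it follows from (\ref{rep}) that
\begin{equation}\label{sus}
\Ssq\le N(1+2dn)^2\,(1+\EE|C_x|)\,N_{\rm d}.
\end{equation}

\subsection{Geometric lemmas}

For $B\subset T$, the function $\psi_B(u)=|B\setminus(B+u)|=\frac12|B\triangle(B+u)|$ is even and subadditive in $u$. For an integer $r\ge1$ put $\Psi_r(B)=\max_{|u|_\infty\le r}\psi_B(u)$. The first lemma uses the translation argument of \cite{CSC}.

\begin{lemma}\label{iso}
We have $\Psi_r(B)\le dr|\partial B|$, and the average of $\psi_B(u)$ over $|u|_\infty\le r$ is at least $2^{-d-1}\Psi_r(B)$. If $|B|\le|T|/2$, then
\begin{equation}\label{isoeq}
\Psi_r(B)\ge c\min\{|B|,\,r|B|^{1-1/d}\},
\qquad
|\partial B|\ge c|B|^{1-1/d}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from subadditivity. For the second, average $\psi_B(u)\le\psi_B(v)+\psi_B(u-v)$ over those $v$ for which $v$ and $u-v$ both lie in $[-r,r]^d$. They fill at least a fraction $2^{-d}$ of this cube.

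Let $s=\lceil(2|B|)^{1/d}\rceil\le L$. Since $\sum_u|B\cap(B+u)|=|B|^2$, some $u\in\{0,\dots,s-1\}^d$ has $\psi_B(u)\ge|B|/2$. This $u$ is a sum of $\lceil s/r\rceil$ vectors in $[-r,r]^d$, which gives the first bound in (\ref{isoeq}). The second follows by taking $r=1$.
\end{proof}

Since $g(T)$ grows only logarithmically in $L$, uniformly in $\mu$, we may assume from (\ref{isoeq}) that
\begin{equation}\label{giant}
g(T)\,|B|/|T|\le|\partial B|\qquad\text{whenever }|B|\le|T|/2 .
\end{equation}

Call a set \emph{minor} if it has fewer than $|T|/2$ sites. For $x\in T$ and $B\subset T$, let $\cK(x,B)$ be the family of connected sets $K\ne T$ that contain $x$, avoid $B$, and are such that every minor component of $K^{\rm c}$ meets $B$.

\begin{lemma}\label{count}
The number of $K\in\cK(x,B)$ with $|\partial K|=k$ is at most $e^{O(k)}$, uniformly in $x$, $B$ and $L$.
\end{lemma}

\begin{proof}
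Call $\partial X$ a cut if $X$ and $X^{\rm c}$ are nonempty and connected. We first show that at most $e^{O(k)}$ cuts with $k$ bonds separate two given sites $x,y$ (compare \cite{Timar}). Call two bonds adjacent if they lie in a common plaquette, and split the cut into connected classes. Each class meets every plaquette in an even number of bonds.

Suppose a class has $k'<L/4$ bonds. It then lies in a box of side $k'+1$. Lifting to $\mathbb Z^d$, where the plaquettes generate all cycles and the complement of a box is connected, we see that the class equals $\partial X'$ for a subset $X'$ of the box. The indicator of $X'$ is constant on $X$ and on $X^{\rm c}$, so $X'$ is one of these two sets. The cut is thus a single class within distance $k+1$ of $x$ or $y$, and there are $e^{O(k)}$ possibilities. Otherwise there are at most $4k/L$ classes. Choosing one bond in each costs a factor at most $(dL^d)^{4k/L}=e^{O(k)}$, and their sizes and shapes cost another $e^{O(k)}$.

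If $K$ is connected, $\partial K$ is the disjoint union of the cuts $\partial X$, $X\in\cC[K^{\rm c}]$. Suppose every such $X$ meets $B$. Order $B$, and list the cuts by repeatedly taking the first site of $B$ that is not yet separated from $x$. There are at most $2^k$ sequences of cut sizes, and $e^{O(k)}$ lists for each. If instead a component misses $B$, it is the unique non-minor one. Then $K$ is covered by the preceding count with $B\cup\{y\}$ in place of $B$, for at least half of all sites $y$. Averaging over $y$ costs a factor two.
\end{proof}

\subsection{Low density bounds}

Put $\ell=N^{1/d}$. For a small constant $\delta=\delta(d)>0$, define
\[
\mu_1=\delta\ell\ \text{ in Model I},\qquad \mu_1=nd\log2+\log\delta\ \text{ in Model II},\qquad \mu_0=\mu_1/2 .
\]

\begin{lemma}\label{low}
If $\delta$ is small enough, $e^k\,\PP(|C_x|=k)$ is bounded uniformly in $k$, $L$ and $\mu\le\mu_1$.
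\end{lemma}

\begin{proof}
There are at most $(2de)^k$ connected sets $C\ni x$ with $k$ sites.

In Model I, conditioning on the configuration outside $C$ gives $\PP(C_x=C)\le e^{g(C)}/Z(C)$. Divide $T$ into boxes with sides between $\delta\ell$ and $2\delta\ell$. After a suitable translation, at most a fraction $2d/(\delta\ell)$ of the sites of $C$ have a neighbor in another box. Vacate these sites. The remaining clusters have at most $(2\delta)^dN$ sites, and $g_N(j)\ge j\log(N/j)$. Hence $\log Z(C)\ge k[\frac d2\log\frac1{2\delta}-2d]$. Together with $e^{g(C)}\le2^{k+N}$, this proves the claim.

In Model II, comparing $A$ with $A\setminus C$ gives $\PP(C_x=C)\le3dnk\,[z(1+p)^{-nd}]^k$. The bracket is at most $2/(nd)$ for $z\le1$, at most $nd(2/3)^{nd}$ for $1\le z\le nd$, and at most $2^{1-nd}z\le2\delta$ for $nd\le z\le e^{\mu_1}$.
\end{proof}

We fix such a $\delta$. In Sections 4 and 5 we assume $\mu\ge\mu_0$.

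\section{Surface tension}
\subsection{Main estimate and a variational inequality}

For $X\subset T$, let $Y(X)$ be the sum of $W_X(A)$ over all $A\subset X\setminus\Gamma(X)$, that is, over the configurations with vacant rim. Given $k_0$, call such a configuration \emph{fragmented} if its clusters with at least $k_0$ sites cover at most $|X|/4$ sites. Let $Y_0(X)$ be the part of $Y(X)$ that comes from fragmented configurations, and let
\[
G(X)=\sum_{K\in\cC[X^{\rm c}]:\ k_0\le|K|\le|T|/2}g(K).
\]

\begin{prop}\label{tension}
One can choose $N\le k_0=O(N)$ and $\tau=c\log N$ in Model I, and $k_0=1$ and $\tau=cn$ in Model II, so that for all $\mu\ge\mu_0$ and all $X\ne\emptyset,T$,
\begin{equation}
\log Y_0(X)\le f|X|-2\tau|\partial X|-G(X).
\end{equation}
\end{prop}

The proof uses the following trial state. Take a nonempty region $R\subset T$ and a nonempty family $\cA$ of its subsets. Let $A_t$, $t\in T$, be independent samples from the law $W_R/Z(R;\cA)$ on $\cA$. Independently, put the \emph{leaves} $R+t$, $t\in T$, in a uniformly random order, and assign each site to the first leaf that covers it. Let $R_t$ be the set of $x\in R$ for which $x+t$ is assigned to leaf $t$. Define
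\[
A^*=\bigcup_{t\in T}\big[(A_t\cap R_t)+t\big].
\]
We write $\bE$ for expectation in this construction.

\begin{lemma}\label{leaves}
{\rm(a)} A nonempty $B\subset R$ is contained in $R_t$ with probability $1/|B-R|$, where $B-R=\{x-y:x\in B,\,y\in R\}$.

{\rm(b)} If $\varphi$ is submodular and $\varphi(\emptyset)=0$, then $\bE\varphi(R_t)\ge\varphi(R)/|R|$.

{\rm(c)} If all members of $\cA$ have vacant rim, each cluster of $A^*$ is assigned to a single leaf.

{\rm(d)} We have
\begin{equation}\label{var}
f|R|-\log Z(R;\cA)\ \ge\ \frac{|R|}{|T|}\,\bE I_T(A^*)-\bE I_R(A_0).
\end{equation}
\end{lemma}

\begin{proof}
(a) Leaf $t$ must come first among the $|B-R|$ leaves that meet $B+t$.

(b) This is Shearer's argument. Order $R$. By submodularity, $\varphi(R_t)\ge\sum_{x\in R_t}[\varphi(R_{\le x})-\varphi(R_{<x})]$. By (a), each term is present with probability $1/|R|$.

(c) If two neighbors are assigned to different leaves, the earlier leaf covers only one of them. That site lies in its rim and is vacant.

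(d) Given the order, $A^*$ determines the independent sets $A_t\cap R_t$. The Shannon entropy of $A_t\cap B$ is submodular in $B$. So (b) gives ${\rm Ent}(A^*)\ge|T|\,{\rm Ent}(A_0)/|R|$. By (a), $\bE|T\setminus A^*|=|T|\,\bE|R\setminus A_0|/|R|$. Now combine the Gibbs inequality $f|T|\ge{\rm Ent}(A^*)+\bE\log W_T(A^*)$ with the identity $\log Z(R;\cA)={\rm Ent}(A_0)+\bE\log W_R(A_0)$.
\end{proof}

\subsection{Proof for Model II}

Apply Lemma~\ref{leaves} with $R=X$ and the fragmented configurations. By (c) and subadditivity, a cluster $C$ of $A_t$ contributes at least $g(C\cap R_t)$ to $I_T(A^*)$. By (b), the cluster terms therefore make a nonnegative contribution to the right side of (\ref{var}).

For the bond terms, let $v=\bE|X\setminus A_0|/|X|\ge3/4$. Let $b_i\le v|X|$ be the expected number of bonds in direction $i$ inside $X\setminus A_0$, and let $\psi_i\le|X|$ be the value of $\psi_X$ at the $i$-th unit vector. A bond in direction $i$ is covered entirely by $|X|-\psi_i$ leaves, and at exactly one end by $2\psi_i$ leaves. If the first of all these is of the second kind, the end it covers is vacant, and the other end is vacant with probability $v$. Thus both ends are vacant in $A^*$ with probability $(b_i+2\psi_iv)/(|X|+\psi_i)$. Now
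\[
|X|\,\frac{b_i+2\psi_iv}{|X|+\psi_i}-b_i=\psi_i\,\frac{2v|X|-b_i}{|X|+\psi_i}\ge\frac{\psi_iv}{2}.
\]
Since $\sum_i\psi_i=|\partial X|/2$, we get $\log Y_0(X)\le f|X|-\frac3{16}J|\partial X|$. Here $J\ge n\log(3/2)$, whereas $G(X)=O(|\partial X|\log n)$ by (\ref{isoeq}). This proves the proposition for Model II.

\subsection{Proof for Model I}

We first collect the properties of $g_N$ that we need. Put $\gamma(k)=g_N(k)/k$ and $\phi(s)=s\log(1+1/s)+\log(1+s)$. The standard bounds on binomial coefficients give
\begin{equation}\label{gbounds}
k\log\Big(1+\frac{N-1}k\Big)\le g_N(k)\le N\phi(k/N).
\end{equation}
The increments $\delta_j=\log(1+(N-1)/j)$ of $g_N$ decrease, and
\[
\gamma(j-1)-\gamma(j)=\frac1{j(j-1)}\sum_{i\le j}(\delta_i-\delta_j).
\]
So $\gamma$ decreases. If $j\le sN$ with $s\ge1$, each term with $i\le j/2$ is at least $1/(4s)$. Therefore
\begin{equation}\label{conc}
\gamma(k)-\gamma(m)\ge\frac{m-k}{12\,s\,m}\qquad(1\le k\le m\le sN).
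\end{equation}

Call a connected set $C$ a \emph{bubble} if $|C|\le|T|/2$ and $g(C)>\mu|\partial C|/(8d)$. For a bubble, (\ref{isoeq}) and (\ref{gbounds}) show that $s=|C|/N$ satisfies $\phi(s)\ge c(\mu/\ell)s^{1-1/d}$. The function $\phi(s)/s^{1-1/d}$ is bounded and tends to zero at $0$ and at $\infty$. Also $\mu\ge c\ell$. Hence bubbles exist only if $\mu=O(\ell)$, and there are constants $s_0,a_0\ge1$, depending only on $d$, such that every bubble satisfies
\[
N/s_0\le|C|\le s_0N,\qquad g(C)\le a_0|C|,\qquad|\partial C|=O(|C|/\ell).
\]
Fix $r=\lfloor c\ell\rfloor\le\ell$ with $c$ so small that $\Psi_r(C)\le|C|/2$ for all bubbles. We abbreviate
\[
\Psi=\Psi_r,\qquad\Psi^*(X)=\sum_{K\in\cC[X^{\rm c}]}\Psi(K)\ \ge\ \Psi(X).
\]
For a configuration $A$ in $X$ with vacant rim, let ${\rm vol}(A)$ be the total size of those clusters that are bubbles. Call $A$ \emph{rich} if $a_0\,{\rm vol}(A)>\mu|X\setminus A|/4$. In that case
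\begin{equation}\label{rich}
|\partial X|\le2d\,|X\setminus A|=O({\rm vol}(A)/\ell)=O(|X|/\ell).
\end{equation}

The first of two lemmas measures the gain from cutting bubbles.

\begin{lemma}\label{cutting}
For every $X$ we have $\log Y(X)\le f|X|$. If $\cA$ consists of rich configurations with ${\rm vol}(A)\ge\beta|X|$, then
\[
\log Z(X;\cA)\le f|X|-c\beta\,\Psi^*(X).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{leaves} with $R=X$. For $x\in A_0\cap R_0$, let $C_x$ and $C_x^*$ be the clusters of $x$ in $A_0$ and in $A^*$. By (c), $C^*_x\subset C_x\cap R_0$. By (a) and translation invariance, the right side of (\ref{var}) equals
\begin{equation}\label{gain}
\bE\sum_{x\in A_0}\bE\big[\gamma(|C_x^*|)-\gamma(|C_x|)\ \big|\ A_0,\ x\in R_0\big].
\end{equation}
Each term is nonnegative, which proves the first claim.

Put $\psi(u)=\sum_{K\in\cC[X^{\rm c}]}\psi_K(u)$ and $\pi(u)=\psi(u)/(|X|+\psi(u))$. Both functions are even and subadditive. Let $x,y$ belong to a bubble $C$ of $A_0$. There are $\psi(y-x)$ values of $t$ for which some $K\in\cC[X^{\rm c}]$ satisfies $x\in K+t$ and $y\notin K+t$. None of these leaves covers $x$, but each of them meets every path from $x$ to $y$. If one of them precedes leaf $0$, then $y\notin C^*_x$. Given $x\in R_0$, this happens with probability $\pi(y-x)$. By (\ref{conc}), $C$ contributes at least $c|C|^{-1}\sum_{x,y\in C}\pi(y-x)$ to (\ref{gain}).

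Let $|u|_\infty\le r$. Sum $\pi(u)\le\pi(y-x)+\pi(x+u-y)$ over $y\in C$ and $x\in C\cap(C-u)$. There are at least $|C|/2$ such $x$, so $\sum_{x,y\in C}\pi(y-x)\ge|C|^2\pi(u)/4$. Hence (\ref{gain}) is at least $c\beta|X|\pi(u)$. By (\ref{rich}), $\psi(u)\le dr|\partial X|=O(|X|)$, so this is at least $c\beta\psi(u)$. Average over $u$ and use Lemma~\ref{iso}.
\end{proof}

The quantity $\Psi$ sees the boundary only on the scale $\ell$. The second lemma deals with boundaries that are rough on smaller scales.

\begin{lemma}\label{rough}
If $\mu_0\le\mu=O(\ell)$, then for every $X$,
\[
\log Y(X)\le f|X|+O(\Psi(X))-c\,|\partial X|\log N .
\]
\end{lemma}

\begin{proof}
We use three bounds, valid for all disjoint $R,R'\subset T$:
\begin{align}
Z(R\cup R')&\le Z(R)Z(R'),\label{Z1}\\
\log Z(R)&\le O(|R|)+\mu|\partial R|/(8d),\label{Z2}\\
\log Z(R)&\le f|R|+O(\ell|\partial R|).\label{Z3}
\end{align}
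The first follows from subadditivity of $g$. For the second, every cluster has $g(C)\le a_0|C|+\mu|\partial C|/(8d)$, including one with more than $|T|/2$ sites since $L$ is large. Moreover $\sum_C|\partial C|\le2d|R\setminus A|+|\partial R|$, and there are $2^{|R|}$ configurations. Taking $R=T$ shows $f=O(1)$. For the third, apply the first claim of Lemma~\ref{cutting} to the union of $R$ and its outer neighbors, keeping the latter vacant.

\emph{Step 1: a smoothed version of $X$.} Write $\Psi=\Psi(X)$, $\Gamma=\Gamma(X)$ and $S=X\setminus\Gamma$. Let $E$ be the set of sites $x$ for which at least $\frac12(r/4)^d$ sites $y$ with $|y-x|_\infty\le r$ satisfy $1_X(y)\ne1_X(x)$. Counting such pairs gives $|E|=O(\Psi)$. Divide $T$ into a grid of boxes with sides between $r/4$ and $r/2$. Let $\cG$ be the set of sites with a neighbor in another box. By averaging over translations of the grid we can arrange that $|E\cap\cG|=O(\Psi/\ell)$.

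Call a box $Q$ \emph{inner} if $|X\cap Q|\ge|Q|/2$. The sites of $X^{\rm c}$ in inner boxes, and those of $X$ in the other boxes, belong to $E$. If an inner box is adjacent to a box that is not inner, both are contained in $E$. Call $Q$ \emph{crowded} if $|\Gamma\cap Q|>N/\sqrt\ell$. Let $R$ be the union of the inner boxes that are not crowded. There are at most $\sqrt\ell\,|\Gamma\setminus R|/N$ crowded boxes, each of volume at most $N$ and boundary $O(N/\ell)$. Therefore
\begin{equation}\label{smooth}
|X\triangle R|=O(\Omega),\qquad|\partial R|=O(\Omega/\ell),\qquad\text{where }\Omega=\Psi+\sqrt\ell\,|\Gamma\setminus R| .
\end{equation}

\emph{Step 2: comparison.} By (\ref{Z1}), $Y(X)\le e^{-\mu|\Gamma|}Z(S\cap R)Z(S\setminus R)$. Since $S$ and $X^{\rm c}$ are not adjacent, $Z(R)\ge Z(S\cap R)\,e^{-\mu|\Gamma\cap R|}Z(R\setminus X)$. Thus
\begin{equation}\label{compare}
\log Y(X)\le\log Z(R)+\log Z(S\setminus R)-\mu|\Gamma\setminus R|-\log Z(R\setminus X).
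\end{equation}
By (\ref{Z3}) and (\ref{smooth}), the first term is at most $f|X|+O(\Omega)$. Since $|\partial(S\setminus R)|\le|\partial R|+2d|\Gamma\setminus R|$, the second is at most $O(\Omega)+\mu|\Gamma\setminus R|/4$ by (\ref{Z2}).

\emph{Step 3: the last term.} For a box $Q\subset R$, put $m_Q=|Q\setminus(X\cup\cG)|$ and $m'_Q=\min\{m_Q,|\Gamma\cap Q|\}\le N/\sqrt\ell$. Occupy all of $R\setminus X$ except its sites in $\cG$, which lie in $E\cap\cG$. Subadditivity and (\ref{gbounds}) give
\[
\log Z(R\setminus X)\ge\sum_Qg_N(m'_Q)-O(\Psi)\ge\tfrac12\log\ell\,\sum_Qm'_Q-O(\Psi).
\]
Each site of $\Gamma\cap Q$ has a neighbor in $X^{\rm c}$. For at most $2dm'_Q$ of them this neighbor lies in $Q\setminus\cG$. For the others it lies in $E\cap\cG$ or outside $R$. Hence $|\Gamma\cap R|\le2d\sum_Qm'_Q+O(\Omega/\ell)$, and so $\log Z(R\setminus X)\ge c|\Gamma\cap R|\log N-O(\Omega)$.

Substituting in (\ref{compare}), we obtain
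\[
\log Y(X)\le f|X|+O(\Psi)-\big[\tfrac34\mu-O(\sqrt\ell)\big]|\Gamma\setminus R|-c|\Gamma\cap R|\log N .
\]
The lemma follows because $\mu\ge c\ell$ and $|\partial X|\le2d|\Gamma|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tension} for Model I]
If $|K|=s^dN\le|T|/2$ with $s\ge2$, then $\Psi(K)\ge cNs$ by (\ref{isoeq}), and $g(K)=O(N\log s)$. Thus for $j\ge1$,
\begin{equation}\label{large}
g(K)=O(j2^{-j})\,\Psi(K)\qquad\text{if }2^{dj}N\le|K|\le|T|/2 .
\end{equation}
Fix $j_0\ge1$ with $2^{dj_0}>s_0$. We choose first a large $\theta$ and then a large integer $j_1$, both depending only on $d$, and set
\[
k_0=2^{dj_1}N,\qquad\beta=\tfrac12\,\theta\,j_12^{-j_1}.
\]
The constants in (\ref{rich}), (\ref{large}) and the two lemmas do not depend on $\theta$ or $j_1$.

Write $D=X\setminus A$. In a fragmented configuration all clusters have at most $|T|/2$ sites, so
\begin{equation}\label{walls}
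c\sum_C|C|^{1-1/d}\le\sum_C|\partial C|\le2d|D| .
\end{equation}
We split these configurations into three classes. It suffices to show that each nonempty class $\cA$ satisfies
\begin{equation}\label{goal}
\Delta:=f|X|-\log Z(X;\cA)\ge G(X)+c|\partial X|\log N .
\end{equation}

\emph{Class 1: $A$ is not rich.} By (\ref{walls}), the clusters that are not bubbles contribute at most $\mu|D|/4$ to $I_X(A)$. So do the bubbles. Hence $W_X(A)\le e^{-\mu|D|/2}$. Let $m$ be the least value of $|D|$ in the class. Then $m\ge|\partial X|/(2d)$. Also $|X|=O(k_0^{1/d}m)$ by (\ref{walls}), since $D$ and the clusters with fewer than $k_0$ sites cover three quarters of $X$. For large $N$ it follows that
\[
Z(X;\cA)\le e^{-\mu m/4}(1+e^{-\mu/4})^{|X|}\le e^{-\mu m/8}\le e^{-\mu|\partial X|/(16d)} .
\]
By (\ref{large}) and Lemma~\ref{iso}, $G(X)=O(j_12^{-j_1}\ell|\partial X|)$. This is at most $\mu|\partial X|/(32d)$ if $j_1$ is large, and (\ref{goal}) follows.

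\emph{Class 2: $A$ is rich and ${\rm vol}(A)\ge\beta|X|$.} Lemma~\ref{cutting} gives $\Delta\ge c\beta\Psi^*(X)$. By (\ref{large}), $\Delta\ge2G(X)$ if $\theta$ is large. Since bubbles exist, $\mu=O(\ell)$, and Lemma~\ref{rough} gives $c|\partial X|\log N\le\Delta+O(\Psi^*(X))=O(1+1/\beta)\Delta$. These two bounds imply (\ref{goal}).

\emph{Class 3: $A$ is rich and ${\rm vol}(A)<\beta|X|$.} We treat each $A$ separately. Let $X_j$ be $X$ with all clusters of at least $2^{dj}N$ sites removed. By (\ref{walls}) and (\ref{rich}),
\[
\sum_{j\ge1}2^{-j}|X_j|\le|D|+2\ell\sum_C|C|^{1-1/d}=O({\rm vol}(A)).
\]
The harmonic series diverges. So if $j_1$ is large depending on $\theta$, some $j\in[j_0,j_1]$ satisfies ${\rm vol}(A)\ge\theta j2^{-j}|X_j|$. In particular $|X_j|<|X|/2$. As $A$ is fragmented, the removed clusters with fewer than $k_0$ sites cover at least $|X|/4$ sites. Hence the sum $G'$ of $g$ over all removed clusters satisfies $G'\ge\gamma(k_0)|X|/4\ge c|X|$, with $c$ depending on $j_1$.

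No bubble and no vacant site has been removed, so $A\cap X_j$ is rich in $X_j$. The components of $X_j^{\rm c}$ are those of $X^{\rm c}$ together with the removed clusters. Apply Lemma~\ref{cutting} to this single configuration and use (\ref{large}). For large $\theta$ we get
\[
\log W_X(A)-G'\le f|X_j|-c\,\theta j2^{-j}\,\Psi^*(X_j)\le f|X|-2G'-G(X).
\]
Thus $\log W_X(A)\le f|X|-c|X|-G(X)$. By (\ref{rich}), there are at most $\exp[O(|X|\ell^{-1}\log\ell)]$ rich configurations, and $|X|\ge c\ell|\partial X|$. This gives (\ref{goal}).
\end{proof}

\section{Contour bounds}
\subsection{Bounds for both phases}

Let $K\subset T$ be nonempty and connected. A cluster $C$ of $A\subset K$ is a \emph{sea in $K$} if $C\supset\Gamma(K)$ and all components of $K\setminus C$ are minor. These components are called \emph{islands}. Let $\Xi(K)$ be the sum of $W_K(A)$ over the configurations that have a sea.

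There is at most one sea. For $K\ne T$ this is clear. For $K=T$, any other cluster $C'$ lies in an island $X$, and then $X^{\rm c}$ is a connected non-minor set that avoids $C'$.

All outer neighbors of an island $X$ belong to the sea. Hence $X$ has vacant rim, $K\setminus X$ is connected, and $X\in\cK(x,\emptyset)$ for each $x\in X$. Moreover the configurations in which $X$ is an island have total weight at most $Y(X)\,\Xi(K\setminus X)$.

Put
\[
\hat g(K)=\Big(1-\frac{|K|}{|T|}\Big)g(K),\qquad
\Phi(X)=\tau|\partial X|+\sum_{K\in\cC[X^{\rm c}]:\,|K|\ge k_0}\hat g(K).
\]
If $|K|>|T|/2$, then $\hat g(K)\le|\partial K|$ by (\ref{giant}). So Proposition~\ref{tension} implies
\begin{equation}\label{Y0}
2Y_0(X)\le e^{f|X|-\Phi(X)}\qquad(X\ne\emptyset,T).
\end{equation}

\begin{prop}\label{both}
For $\mu\ge\mu_0$, all $X\subset T$ and all nonempty connected $K\subset T$,
\begin{align}
\log Y(X)&\le f|X|-\Phi(X),\label{Y}\\
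\log\Xi(K)&\le f|K|+|\partial K|+\hat g(K).\label{Xi}
\end{align}
\end{prop}

\begin{proof}
The claims hold for $X=\emptyset$, $X=T$ and $K=T$. Take a counterexample to either claim with the fewest sites.

\emph{Suppose it is a set $X$ that violates (\ref{Y}).} Consider the law $W_X/Y(X)$. For a cluster $C$, define its \emph{hull} $K$ as the union of $C$ and all minor components of $C^{\rm c}$ that do not meet $X^{\rm c}$. Then $K\in\cK(x,X^{\rm c})$ for $x\in C$, the cluster $C$ is a sea in $K$, and the outer neighbors of $K$ are vacant. A component of $C^{\rm c}$ that meets $\Gamma(X)$ also meets $X^{\rm c}$, so $K\subset X\setminus\Gamma(X)$. Thus $K$ is a new component of $(X\setminus K)^{\rm c}$. If $|K|\ge k_0$, this means that $\Phi(X\setminus K)=\Phi(X)+\tau|\partial K|+\hat g(K)$. By minimality, the probability that such a $K$ is a hull is at most
\begin{equation}\label{hull}
\frac{Y(X\setminus K)\,\Xi(K)}{Y(X)}\le e^{-(\tau-1)|\partial K|}.
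\end{equation}
By Lemma~\ref{count}, each site has $|C_x|\ge k_0$ with probability at most $1/8$. By Markov's inequality, the configuration is fragmented with probability at least $1/2$. So $Y(X)\le2Y_0(X)$, and (\ref{Y0}) gives a contradiction.

\emph{Suppose it is a set $K$ that violates (\ref{Xi}).} Consider the law $W_K/\Xi(K)$. For a possible island $X$ we have $|\partial(K\setminus X)|=|\partial K|+|\partial X|$, and $\hat g(K\setminus X)\le\hat g(K)+|\partial X|$ by (\ref{giant}). By minimality, $X$ is an island with probability at most
\[
\frac{Y(X)\,\Xi(K\setminus X)}{\Xi(K)}\le e^{-(\tau-2)|\partial X|}.
\]
By Lemma~\ref{count} and (\ref{isoeq}), the sum of $|X|^2$ over all islands has mean $O(e^{-\tau})|K|$. Let $\cA$ be the family of configurations for which this sum is at most twice its mean. Then $\Xi(K)\le2Z(K;\cA)$.

Apply Lemma~\ref{leaves} with $R=K$ and this $\cA$. If $A_t$ has sea $C$, then $I_K(A_t)=g(C)+\sum_XI_X(A_t\cap X)$. Each term of the sum lies between $0$ and $\kappa|X|$, where $\kappa=g(\{x\})+dJ$. An island with $X\subset R_t$ contributes its whole term to $I_T(A^*)$, because its rim is vacant. The first leaf is entirely visible, so its sea lies in a further cluster of $A^*$, which contributes at least $g$ of that sea. Therefore
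\[
\bE I_T(A^*)\ge\bE g(C)+|T|\;\bE\sum_X\frac{I_X(A_0\cap X)}{|X-K|}.
\]
Adding the sites of $X$ one at a time along a spanning tree shows that $|X-K|\le|K|+|X||\partial K|$. So (\ref{var}) gives
\begin{align*}
\log Z(K;\cA)&\le f|K|+\Big(1-\frac{|K|}{|T|}\Big)\bE g(C)+\frac{\kappa|\partial K|}{|K|}\,\bE\sum_X|X|^2\\
&\le f|K|+\hat g(K)+O(\kappa e^{-\tau})|\partial K| .
\end{align*}
In both models $\kappa=O(\tau)$, so the last coefficient is at most $1/2$. Since $\log2\le|\partial K|/2$, we obtain (\ref{Xi}), which is a contradiction.
\end{proof}

\subsection{Bounds on the whole lattice}

Let $F$ be the event that $A$ has a sea in $T$. On $F$, let $v$ be the total size of the islands.

\begin{lemma}\label{dich}
For $\mu\ge\mu_0$ and $k\ge k_0$,
\begin{align}
\PP(F^{\rm c},\ |C_x|\ge k)&\le\exp(-c\,\tau k^{1-1/d}),\label{P1}\\
\PP(F,\ v>M^{-2}|T|)&\le\exp(-c'L^{d-1}).\label{P2}
\end{align}
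\end{lemma}

\begin{proof}
For $X=T$, (\ref{Y}) is an equality, so (\ref{hull}) holds for every hull $K\ne T$ with $|K|\ge k_0$. On $F^{\rm c}$ every hull has at most $|T|/2$ sites. If $|C_x|\ge k$, its hull therefore has $|\partial K|\ge ck^{1-1/d}$. Lemma~\ref{count} now gives (\ref{P1}).

Let $\zeta(X)=Y(X)e^{-f|X|+2|\partial X|}$. Apply (\ref{Xi}) to the complement of $X_1\cup\dots\cup X_j$ and use (\ref{giant}). This shows that distinct sets $X_1,\dots,X_j$ are all islands with probability at most $\prod_i\zeta(X_i)$. We claim that
\begin{equation}\label{eta}
\sum_{X\ni x}\zeta(X)\,e^{|\partial X|}\le M^{-3},
\end{equation}
where the sum runs over possible islands. By (\ref{Y}), each term is at most $e^{-(\tau-3)|\partial X|}$. By Lemma~\ref{count} this suffices in Model II. In Model I it bounds the sum over $|\partial X|\ge m_0$ by $N^{-4}$, for a suitable $m_0=m_0(d)$. There are $O(1)$ other terms. Each has $|X|=O(1)$ and $Y(X)\le e^{-\mu}(N+1)^{|X|}$, which is smaller than any power of $1/N$. This proves (\ref{eta}).

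Choose $\epsilon=c/L$ so that $\epsilon|X|\le|\partial X|$ for all minor $X$. Write $e^{\epsilon v}$ as the product of $1+(e^{\epsilon|X|}-1)$ over the islands, and expand. This gives
\[
\EE[1_Fe^{\epsilon v}]\le\prod_X\big[1+\epsilon|X|e^{|\partial X|}\zeta(X)\big]\le\exp(\epsilon M^{-3}|T|).
\]
Markov's inequality yields (\ref{P2}).
\end{proof}

\section{Proofs of the theorems}
\subsection{Uniqueness and order of the transition}

We prove Theorems \ref{thmI} and \ref{thmII} together. Let $h=|V\setminus\hat A|/|T|$, so that $\EE h=h_L(\mu)$.

\emph{A forbidden interval.} Let $\mu\ge\mu_0$. In Model II, occupying an extra site multiplies the weight by at least $z$. So the vacant extra sites are dominated by independent variables of density $e^{-\mu_0}$. Their number exceeds $M^{-2}|T|$ with probability at most $e^{-c'|T|}$. With $h_-=2M^{-2}$, (\ref{P2}) therefore gives, in both models,
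\begin{equation}\label{gap1}
\PP(F,\ h>h_-)\le e^{-c'L^{d-1}}.
\end{equation}
If the clusters with at least $k_0$ sites cover at most half of $T$, then $h\ge h_+$. Here $h_+=1/2$ in Model II, and $h_+=c/\ell$ in Model I by (\ref{isoeq}). Note that $h_-<h_+$. At $k=k_0$ the right side of (\ref{P1}) is at most $M^{-3}$. Markov's inequality thus gives
\begin{equation}\label{gap2}
\PP(F^{\rm c},\ h<h_+)\le M^{-2}.
\end{equation}

\emph{The threshold.} For each $\mu$, $f$ converges as $L\to\infty$. Indeed, vacating one site multiplies $W_T$ by at least $e^{-|\mu|-g(\{x\})}$. Hence forcing a grid of spacing $s$ to be vacant, together with the incomplete boxes, changes $f$ by at most a constant times $1/s+s/L$. The constrained sum factorizes over identical boxes, and we let first $L$ and then $s$ tend to infinity.

By Section~3.2, $f+nd\log(1+e^{-\mu})$ equals $|T|^{-1}\log\sum_{\hat A}e^{-\mu h|T|}\prod_Ce^{g_N(|C|)}$. Its limit $P(\mu)$ is therefore nonnegative, convex and nonincreasing. By the exponential Chebyshev inequality, $h$ lies outside any fixed neighborhood of $[-P'(\mu+),-P'(\mu-)]$ with probability at most $e^{-c'|T|}$.

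Let $\mu\ge\mu_0$ be a point of differentiability of $P$. Then $h\to-P'(\mu)$ in probability, so (\ref{gap1}) and (\ref{gap2}) force $-P'(\mu)\notin(h_-,h_+)$. If also $\mu\le\mu_1$, then $\PP(F)\to0$ by Lemma~\ref{low} and (\ref{P2}), and hence $-P'(\mu)\ge h_+$. The function $-P'$ is nonincreasing and tends to zero at infinity. Consequently there is a unique $\mu_{\rm c}\in[\mu_1,\infty)$ with
\begin{equation}\label{muc}
-P'(\mu\pm)\ge h_+\quad(\mu<\mu_{\rm c}),\qquad-P'(\mu\pm)\le h_-\quad(\mu>\mu_{\rm c}).
\end{equation}
This proves the lower bounds on $h_L$ below $\mu_{\rm c}$ and the upper bounds above it.

\emph{Paramagnetism.} For $\mu\le\mu_1$, Lemma~\ref{low} bounds $\EE|C_x|$. For $\mu_0\le\mu<\mu_{\rm c}$, (\ref{muc}) gives $\PP(h\le h_-)\le e^{-c'|T|}$. By (\ref{gap1}), $|T|\,\PP(F)\to0$. Then (\ref{P1}) shows that $\limsup_L\EE|C_x|\le k_0+O(1)$. Neither bound depends on $\mu$, and (\ref{sus}) provides $\chi$.

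\emph{Ferromagnetism.} For $\mu>\mu_{\rm c}$, we have $\PP(h\ge h_+)\to0$. So $\liminf_L\PP(F)\ge1-M^{-2}$ by (\ref{gap2}). On $F$, apart from an event of vanishing probability, both $v$ and the number of vacant extra sites are at most $M^{-2}|T|$. The component of $\hat A$ that contains the sea then misses at most $(2+2dn)M^{-2}|T|=2M^{-2}N_{\rm d}$ sites of $V$. Since $\cS(k)/\cS(N_{\rm d})\ge(k/N_{\rm d})^2$, (\ref{rep}) gives
\[
\liminf_{L\to\infty}\frac{\Ssq}{\cS(N_{\rm d})}\ge(1-M^{-2})(1-2M^{-2})^2\ge1-\frac1M .
\]

\emph{Location of the transition.} Since $P\ge0$, (\ref{muc}) implies $\mu_c-\mu_1\le P(\mu_1)/h_+$. In Model I, $P(\mu_1)\le P(\mu_0)=O(1)$ by (\ref{Z2}), so $\mu_{\rm c}=O(\ell)$. For $\mu\ge3\mu_1/4$, convexity also gives $-P'(\mu-)\le P(\mu_0)/(\mu-\mu_0)=O(1/\ell)$. This is the last assertion of Theorem~\ref{thmI}.

In Model II, counting bonds gives
\[
\log W_T(A)=(dJ-\mu)|T\setminus A|+\sum_{C\in\cC[A]}\big[g(C)-J|\partial C|/2\big].
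\]
At $\mu=\mu_1$ we have $dJ-\mu\le\log(1/\delta)$, and the bracket is negative whenever $|C|\le|T|/2$. At most one cluster is larger, and it contributes at most $g(T)$. Thus $P(\mu_1)=O(1)$ and $\mu_{\rm c}=nd\log2+O(1)$. Theorems \ref{thmI} and \ref{thmII} are proved.\qed

\subsection{Paramagnetism beyond the percolation threshold}

We prove Theorem~\ref{thmIII}, using a variant of the two-color representation of \cite{MMS}. Split the weight $1+|C|$ by coloring each cluster green with weight $1$ or red with weight $|C|$. Then
\begin{equation}\label{green}
\PP(|C_x|=k)=(k+1)\,\PP(|C_x|=k,\ C_x\text{ is green}).
\end{equation}
Given the red set, the green set is independent site percolation of density $p$ on the sites that are neither red nor adjacent to a red site. In particular it is dominated by independent percolation of density $p$. We now improve this domination.

Let $B$ be a \emph{star}, that is, a site $y$ together with its $2d$ neighbors. Modify a colored configuration by making $y$ red and its neighbors vacant. This changes no color outside $B$, and the map is at most $3^{2d+1}$-to-one. Removing a site from a red cluster of size $k$ leaves at most $2d$ pieces, and the product of their sizes is at least $k/(2d+1)$. So the weight decreases by at most a bounded factor when $p\in[p_{\rm c}/2,(1+p_{\rm c})/2]$. Hence there is $s>0$ such that, for these $p$ and any given green set outside $B$, the site $y$ is red with conditional probability at least $s$.

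If $y$ is red, $B$ has no green site. So a nontrivial increasing event for the green sites in $B$ has conditional probability at most $1-s$ times its probability under independent percolation of density $p$. This is at most its probability at density $p'=p(1-s)^{1/(2d+1)}$, because thinning from $p$ to $p'$ spares all of $B$ with probability $1-s$.

The stars centered at the sites with $\sum_{i=1}^d iy_i\equiv0\pmod{2d+1}$ tile $\mathbb Z^d$. Revealing them one at a time, we see that the green set within distance $L/4$ of $x$ is dominated by independent percolation of density $p'$. Choose $p_*\in(p_{\rm c},(1+p_{\rm c})/2]$ with $p_*(1-s)^{1/(2d+1)}<p_{\rm c}$. For all $p\le p_*$, the green set near $x$ is then dominated by independent percolation of one fixed density below $p_{\rm c}$.

In subcritical independent site percolation on $\mathbb Z^d$, the probability that the cluster of a given site has at least $k$ sites decays exponentially in $k$. This follows from theorems of Menshikov, Aizenman--Barsky and Aizenman--Newman; see \cite{AV}. With (\ref{green}) we obtain
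\[
\EE|C_x|\le\sum_{k\le L^d}k(k+1)\,O\big(e^{-c\min\{k,L/4\}}\big)=O(1).
\]
By (\ref{sus}), Theorem~\ref{thmIII} holds with $\mu_*=\log[p_*/(1-p_*)]$.\qed

\begin{thebibliography}{99}
\bibitem{AV} T. Antunovi\'c and I. Veseli\'c, J. Stat. Phys. {\bf 130}, 983 (2008).
\bibitem{BGR} C. Bordenave, Y. Gousseau and F. Roueff, Adv. Appl. Probab. {\bf 38}, 31 (2006).
\bibitem{CKS} L. Chayes, R. Koteck\'y and S. B. Shlosman, Commun. Math. Phys. {\bf 171}, 203 (1995).
\bibitem{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, J. Combin. Theory A {\bf 43}, 23 (1986).
\bibitem{CSC} T. Coulhon and L. Saloff-Coste, Rev. Mat. Iberoamericana {\bf 9}, 293 (1993).
\bibitem{GZ} H.-O. Georgii and V. Zagrebnov, Entropy-driven phase transitions in multitype lattice gas models, arXiv:math/0002233.
\bibitem{JN} H. Jin and W. Nie, Flat-band ferromagnetism of SU($N$) Hubbard model on the kagome lattices, arXiv:2601.10549.
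\bibitem{KS} R. Koteck\'y and S. B. Shlosman, Commun. Math. Phys. {\bf 83}, 493 (1982).
\bibitem{LNZ} R. Liu, W. Nie and W. Zhang, Sci. Bull. {\bf 64}, 1490 (2019); arXiv:1901.07004.
\bibitem{MHMRD} M. Maksymenko, A. Honecker, R. Moessner, J. Richter and O. Derzhko, Phys. Rev. Lett. {\bf 109}, 096404 (2012).
\bibitem{MMS} M. Maksymenko, R. Moessner and K. Shtengel, Reversible first-order transition in Pauli percolation, arXiv:1401.6172.
\bibitem{Mielke} A. Mielke, J. Phys. A {\bf 24}, L73 and 3311 (1991); {\bf 25}, 4335 (1992).
\bibitem{MT} A. Mielke and H. Tasaki, Commun. Math. Phys. {\bf 158}, 341 (1993).
\bibitem{TK} K. Tamura and H. Katsura, Flat-band ferromagnetism in the SU($N$) Hubbard and Kondo lattice models, arXiv:2303.15820.
\bibitem{Tasaki92} H. Tasaki, Phys. Rev. Lett. {\bf 69}, 1608 (1992).
\bibitem{Tasaki03} H. Tasaki, Commun. Math. Phys. {\bf 242}, 445 (2003).
\bibitem{Timar} \'A. Tim\'ar, Proc. Amer. Math. Soc. {\bf 141}, 475 (2013).
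\bibitem{Zah} M. Zahradn\'\i k, Commun. Math. Phys. {\bf 93}, 559 (1984).
\end{thebibliography}

\end{document}
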